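\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\gz}{\mathfrak{z}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\git}{/\!\!/}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\cyc}{\mathrm{cyc}}

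\begin{document}

\title[Rigidity of quasi-Poisson structures]{Rigidity of quasi-Poisson structures on\\ representation spaces of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a compact oriented surface with boundary, other than a disk, an annulus or a pair of pants, and a complex reductive group $G$, we determine all algebraic brackets on $\Hom(\pi_1,G)$ invariant under the mapping class group. We deduce a classification of the invariant quasi-Poisson brackets extending Goldman's bracket. In positive genus, or for semisimple $G$, they differ from the Massuyeau--Turaev bracket by closed $2$-forms in the boundary holonomy. For closed surfaces of positive genus and non-abelian $G$, Goldman's bracket has no extension at all.
\end{abstract}

\maketitle

\section{Introduction}

The representation space $\cH=\Hom(\pi,G)$ of the fundamental group $\pi$ of a compact oriented surface $\Sigma$ in a reductive group $G$ has a Poisson quotient $\cH\git G$, by the work of M. Atiyah and R. Bott \cite{AB} and of W. Goldman \cite{Go1}. When the base point lies in $\partial\Sigma$, the Poisson bracket lifts to $\cH$ at the cost of a defect in the Jacobi identity. Such quasi-Poisson lifts were built from decompositions of $\Sigma$ by A. Alekseev, Y. Kosmann-Schwarzbach and E. Meinrenken \cite{AKsM}. For $G=\GL_N$, G. Massuyeau and V. Turaev \cite{MT1} gave an intrinsic construction, and so proved that there is a lift invariant under the mapping class group. Their theorem was extended to other groups in \cite{LS}, \cite{Ni}, \cite{MT2}, see also \cite{AF}. We call the resulting brackets canonical. These are existence theorems. They do not say how many invariant lifts there are, whether the defect in the Jacobi identity is forced, or whether the boundary is needed.

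In this paper we answer these three questions. Suppose that $\Sigma$ is not a disk, an annulus or a pair of pants. We show that every algebraic bivector field on $\cH$ invariant under the mapping class group is a combination of canonical brackets and of bivector fields generated by the obvious symmetries of $\cH$, with coefficients depending only on the boundary holonomies. Neither $G$-invariance nor any Jacobi identity is assumed here. We then single out the quasi-Poisson brackets.

For $G=\GL_N$ with $N\geq2$ and $\Sigma$ of positive genus, the answer is as follows. Let $\{-,-\}$ be the bracket of \cite{MT1}, let $\mu$ be the boundary loop through the base point, and set $x_k=\tr(\mu^k)$ and $Y_k=\{x_k,-\}$. The invariant quasi-Poisson brackets which agree with $\{-,-\}$ on $\cH\git G$, with any trivector allowed in the Jacobi identity, are exactly
$$
\{-,-\}+\sum_{1\leq i<j<N} f_{ij}\,Y_i\wedge Y_j
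\qquad\text{with}\qquad d\Big(\sum_{i<j}f_{ij}\,dx_i\wedge dx_j\Big)=0 .
$$
Here the $f_{ij}$ are polynomials in $x_1,\dots,x_{N-1}$ whose coefficients are class functions of the other boundary holonomies, treated as constants. So the bracket of \cite{MT1} is unique for $N=2$ and is not unique for $N\geq3$. All the solutions are holomorphically equivalent, and none is Poisson. We prove the corresponding results for all reductive groups, and in genus zero as well. For simple $G$ it is not even necessary to prescribe the bracket on $\cH\git G$.

Two further results complete the picture. If one asks for compatibility with embeddings of surfaces, then the canonical brackets are the only $G$-invariant brackets, and those of V. Fock and A. Rosly \cite{FR} are the only Poisson brackets. If $\Sigma$ is closed of positive genus and $G$ is not abelian, then Goldman's bracket does not extend to any biderivation of the coordinate algebra of $\cH$.

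The closest earlier results known to us concern invariant \emph{functions}: the ergodicity theorems of Goldman \cite{Go2} and of D. Pickrell and E. Xia \cite{PX}, and the theorems on Zariski dense orbits in \cite{KPS}, \cite{Ba}. From \cite{Go2}, \cite{PX} we take the idea of replacing a Dehn twist by the torus action that it generates. We apply it to the differential of the twist, in the spirit of the Malgrange groupoid (compare \cite{CL}), and the closure then acquires an additional unipotent factor which constrains tensors. We also need to know that simple closed curves detect all deformations of a general representation. In positive genus this is close to the infinitesimal transitivity established in \cite{PX}, and for Hitchin representations see \cite{BCL}. We give a direct proof, valid in genus zero too, using Coxeter elements. Finally, the Jacobi identity becomes a dynamical Yang--Baxter equation. The Riccati equation and the closed $2$-forms that appear at this stage are familiar from the work of P. Etingof and A. Varchenko \cite{EV}.

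The construction of \cite{MT1} works over any commutative ring, while our classification is proved in characteristic zero only. Positive characteristic and smooth brackets for real groups are not treated here.

The paper is organized as follows. Section~\ref{QP} contains preliminaries, and the main theorem is stated in Section~\ref{MT}. Its proof occupies Sections~\ref{DT}--\ref{JI}: we study Dehn twists (Section~\ref{DT}) and simple closed curves (Section~\ref{SC}), classify the invariant brackets (Section~\ref{IB}), and solve the Jacobi identity (Section~\ref{JI}). Section~\ref{ES} deals with embeddings and with closed surfaces.

We work over $\CC$. Density and genericity refer to the Zariski topology. Surfaces are compact, connected and oriented, and homeomorphisms preserve orientation.

\section{Brackets and reductive groups}\label{QP}

\subsection{Brackets}

A \emph{bracket} on an affine scheme $M$ is a skew-symmetric biderivation $Q$ of $\CC[M]$. For smooth $M$ this is a regular bivector field, and we shall also consider rational ones. Set $Q^\sharp\omega=Q(\omega,-)$ and
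$$\Jac_Q(f_1,f_2,f_3)=\sum_{\cyc}Q(f_1,Q(f_2,f_3)).$$
Multivectors are viewed as skew-symmetric tensors, with $X\wedge Y=X\otimes Y-Y\otimes X$.

Let a Lie algebra $\gb$ act on $M$ by vector fields $v_M$, $v\in\gb$. For a function $f$, let $\xi_f$ be the $\gb^*$-valued function $v\mapsto v_Mf$. A map $r:M\to\Lambda^2\gb$ defines the bracket $r_M(f_1,f_2)=r(\xi_{f_1},\xi_{f_2})$, and likewise for trivectors. We write $r\xi=r(\xi,-)\in\gb$. If a group $G$ acts on $M$, then its Lie algebra $\g$ acts by $(v_Mf)(x)=\frac{d}{d\tau}\big\vert_{0}f(e^{-\tau v}x)$. A bracket $Q$ is \emph{quasi-Poisson}, associated with $\phi\in(\Lambda^3\g)^G$, if it is $G$-invariant and $\Jac_Q=\phi_M$.

\begin{lemma}\label{jac}
Suppose that $\gb$ preserves a bracket $P$, and let $Q=P+r_M$. Write $r=r^{ab}e_a\otimes e_b$ in a basis of $\gb$, and set $\xi_i=\xi_{f_i}$. Then
$$(\Jac_Q-\Jac_P)(f_1,f_2,f_3)=\sum_{\cyc}\Big(Q(f_1,r^{ab})\,\xi_2(e_a)\,\xi_3(e_b)+\xi_1\big([r\xi_2,r\xi_3]\big)\Big).$$
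\end{lemma}

\begin{proof}
Expand by the Leibniz rule. The terms in which $r^{ab}$ is differentiated give the first summand. The other terms involving both $P$ and $r$ cancel, because $e_aP(f,f')=P(e_af,f')+P(f,e_af')$. In the remaining terms, the second derivatives of $f_2$ combine into
$r^{cd}r^{ab}(e_cf_1)([e_d,e_a]f_2)(e_bf_3)=\xi_2([r\xi_3,r\xi_1])$,
and similarly for $f_1$ and $f_3$.
\end{proof}

\subsection{Reductive groups}\label{groups}

From now on, $G$ is a connected non-abelian reductive group whose derived group $G'$ is simply connected, for example $\GL_N$ or $\SL_N$ with $N\geq2$. The other reductive groups reduce to these, see Remark~\ref{rems}.1. Write $\g=\gz\oplus\g'$, where $\gz$ is the center. Fix a maximal torus $T$ with Weyl group $W$. Set $T'=T\cap G'$, $\gt=\gz\oplus\gt'$ and $l=\dim\gt'$. Let $\chi:G\to G\git G$ be the quotient by conjugation.

Fix a non-degenerate tensor $s\in(S^2\g)^G$ and let $\langle-,-\rangle$ be the inverse form on $\g$. Choose root vectors with $\langle e_\alpha,e_{-\alpha}\rangle=1$ and set $h_\alpha=[e_\alpha,e_{-\alpha}]$, so that $\langle h_\alpha,h\rangle=\alpha(h)$ for $h\in\gt$. The value of a root $\alpha$ on $t\in T$ is denoted by $t^\alpha$. The centralizer in $\g'$ of $a\in G$ is denoted by $\gc(a)$.

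Let $w\in W$ be a Coxeter element. By a \emph{lift of $w$} we mean a representative in $G'$. We use the following results of B. Kostant \cite[\S8]{Ko} and R. Steinberg \cite{St}.

\smallskip
(K) The operator $1-w$ is invertible on $\gt'$. Every lift $n$ of $w$ is regular semisimple, and $\gc(n)$ has a basis indexed by the $w$-orbits of roots. The vector indexed by an orbit has non-zero components exactly in the root spaces of this orbit.

\smallskip
(S1) The algebra $\CC[G]^G$ is polynomial over $\CC[G/G']$ on characters $\chi_1,\dots,\chi_l$ extending the fundamental characters of $G'$. The $\g'$-components $\grad\chi_i(a)\in\gc(a)$ of their gradients are linearly independent if $a$ is regular. Non-regular elements form a subset of codimension~$3$. Regular elements with the same image under $\chi$ are conjugate. The centralizer of a regular semisimple element is a torus.

\smallskip
(S2) If $G=G'$, then there is a unipotent subgroup $U_w$, normalized by $T$, such that for every lift $n$ of $w$, the set $U_wn$ consists of regular elements and $\chi:U_wn\to G\git G$ is an isomorphism.

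\begin{lemma}\label{codim}
The pairs in $G\times G$ having a common non-zero fixed vector in $\g'$ form a subset of codimension at least $2$.
\end{lemma}

\begin{proof}
We may assume that $\g'$ is simple. A fiber of $\g'\to\g'\git G$ contains finitely many orbits, so the vectors with orbits of dimension $d$ form a set of dimension at most $d+l$. For non-zero vectors, $d$ is at least the dimension of the minimal nilpotent orbit, which is at least $2l$. Hence the pairs fixing such a vector form a set of dimension at most $(d+l-1)+2(\dim G-d)\leq2\dim G-2$.
\end{proof}

\section{The canonical brackets and the main theorem}\label{MT}

\subsection{Representation spaces}

Let $\Sigma$ be a surface of genus $g$ with $m+1\geq 1$ boundary components and base point $\ast\in\partial\Sigma$. Set $\pi=\pi_1(\Sigma,\ast)$ and $\cH=\Hom(\pi,G)$. Let $\Gamma$ be the group of isotopy classes of homeomorphisms of $\Sigma$ fixing $\partial\Sigma$ pointwise. Choose a standard basis $p_1,q_1,\dots,p_g,q_g,z_1,\dots,z_m$ of $\pi$, represented by simple loops meeting only at $\ast$, such that
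$$\mu=[p_1,q_1]\cdots[p_g,q_g]\,z_1\cdots z_m,\qquad [p,q]=pqp^{-1}q^{-1},$$
is the negatively oriented boundary loop through $\ast$. For $F\in\CC[G]$ and $a\in\pi$, let $F_a$ be the function $\rho\mapsto F(\rho(a))$ on $\cH$.

The boundary holonomies define a $\Gamma$-invariant map
$$\Pi:\cH\longrightarrow\cB,\qquad\rho\longmapsto\big(\rho(\mu),\chi\rho(z_1),\dots,\chi\rho(z_m)\big),$$
where $\cB$ is the smooth irreducible variety of all $(a,c_1,\dots,c_m)\in G\times(G\git G)^m$ such that $a=c_1\cdots c_m$ in $G/G'$. Set $\cR=\CC[(G\git G)^m]$ and $x_i=(\chi_i)_\mu$. By (S1), $\CC[\cB]^G=\cR[x_1,\dots,x_l]$. We write $\partial_i=\partial/\partial x_i$.

\subsection{The canonical brackets}

Let $\sigma\in(S^2\g)^G$. Represent $a\in\pi$ by a loop based at a point of $\partial\Sigma$ slightly before $\ast$, and $b\in\pi$ by a loop based at $\ast$, in general position. Joining a crossing $p$ to $\ast$ by a path, we obtain factorizations $a=a'a''$ and $b=b'b''$. Let $d_pF_a\in\g^*$ be the covector $v\mapsto\frac{d}{d\tau}\big\vert_0F(\rho(a')e^{\tau v}\rho(a''))$, and define $d_pF'_b$ in the same way. The \emph{canonical bracket} $P_\sigma$ is given by
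\begin{equation}\label{can}
P_\sigma(F_a,F'_b)=2\sum_p\varepsilon_p\,\sigma(d_pF_a,d_pF'_b)-\sigma(\xi_{F_a},\xi_{F'_b}),
\end{equation}
where $\varepsilon_p$ is the sign of the crossing. For $\GL_N$ and the trace form, this is the bracket of \cite{MT1}, whose normalization we keep. For general $G$ see \cite{LS}, \cite{Ni}, \cite{MT2}. We use the following properties, established in these papers or visible from \eqref{can}.

\smallskip
(P1) $P_\sigma$ is a quasi-Poisson bracket associated with the trivector $\phi_\sigma(\xi_1,\xi_2,\xi_3)=\xi_1([\sigma\xi_2,\sigma\xi_3])$. It is invariant under homeomorphisms of $(\Sigma,\ast)$ and under multiplication by homomorphisms from $\pi$ to the center of $G$.

\smallskip
(P2) If $F$ is a class function, then the last term in \eqref{can} vanishes and $a$ may be represented by any freely homotopic loop. In particular, $P_\sigma(f,-)=0$ for $f\in\cR$.

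\smallskip
(P3) The holonomy along $\mu$ is a moment map: $P_\sigma(F_\mu,f)=(v^LF+v^RF)_\mu$, where $v=\sigma\xi_f$, and $v^L,v^R$ are the left- and right-invariant vector fields equal to $v$ at $1\in G$.

\smallskip
The restriction of $P_s$ to $\CC[\cH]^G$ is twice Goldman's bracket. We say that a bracket \emph{extends the Goldman bracket} if it agrees with $P_s$ on $\CC[\cH]^G$. Set $Y_i=P_s(x_i,-)$. By (P3), the value of $Y_i$ at $\rho$ is that of $v_\cH$ for $v=2\grad\chi_i(\rho(\mu))$.

\subsection{Main theorem}

If $g=0$, then $P_\sigma=0$ for $\sigma\in S^2\gz$. On the other hand, $\Gamma$ then acts trivially on $H_1(\Sigma)$, and so commutes with the action of $\Hom(\pi,\gz)$ on $\cH$ by multiplication. Accordingly, we set
$$
\begin{array}{llll}
\cS=(S^2\g)^G, & \ga=\g', & \gh=\gt & \text{if } g\geq1,\\[2pt]
\cS=(S^2\g')^G,\quad & \ga=\g'\oplus\Hom(\pi,\gz),\quad & \gh=\gt'\quad & \text{if } g=0.
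\end{array}
$$
The Lie algebra $\ga$ acts on $\cH$ and on $\cB$. Since $P_\sigma$ is linear in $\sigma$, it makes sense when $\sigma$ is an $\cS$-valued function.

\begin{theor}\label{main}
Suppose that $\Sigma$ is not a disk, an annulus or a pair of pants.

(i) The $\Gamma$-invariant brackets on $\cH$ are exactly the brackets $P_\sigma+r_\cH$, where $\sigma:\cB\to\cS$ and $r:\cB\to\Lambda^2\ga$ are regular maps. The bracket determines $\sigma$ and $r$.

(ii) If a $\Gamma$-invariant quasi-Poisson bracket, associated with some trivector $\phi$, extends the Goldman bracket, then $\phi_\cH=(\phi_s)_\cH\neq0$.

(iii) If $g\geq1$ or $G$ is semisimple, then the brackets in (ii) are exactly
\begin{equation}\label{exotic}
P_s+\sum_{i<j}f_{ij}\,Y_i\wedge Y_j,\qquad f_{ij}\in\cR[x_1,\dots,x_l],
\end{equation}
where the form $\beta=\sum_{i<j}f_{ij}\,dx_i\wedge dx_j$ is closed over $\cR$. Thus $P_s$ is the only one if and only if $l=1$.

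(iv) Each of the brackets in (iii) is the pull-back of $P_s$ under a holomorphic automorphism of $\cH$ which commutes with $G$ and $\Gamma$ and induces the identity on $\cH\git G$.
\end{theor}

The case not covered by (iii), where $g=0$ and $\gz\neq0$, is settled in Section~\ref{planar}. For simple groups the hypothesis on the Goldman bracket can be dropped.

\begin{theor}\label{simple}
Let $\Sigma$ be as in Theorem~\ref{main} and let $\g$ be simple. The $\Gamma$-invariant quasi-Poisson brackets on $\cH$ are exactly $cP_s+\sum_{i<j}f_{ij}Y_i\wedge Y_j$, where $c\in\CC$, $f_{ij}\in\cR[x_1,\dots,x_l]$ and $c\,d\beta=0$. The associated trivector is $c^2\phi_s$.
\end{theor}

In Sections~\ref{DT}--\ref{JI} we assume that $g\geq1$ or $m\geq3$.

\section{Dehn twists}\label{DT}

\subsection{Admissible curves}

If $g\geq1$, we call a simple closed curve \emph{admissible} if it is non-separating. If $g=0$, we call it admissible if it bounds a pair of pants together with two boundary components not containing $\ast$. The \emph{standard pair} of admissible curves is $(p_1,q_1)$ in the first case and $(z_1z_2,z_2z_3)$ in the second. It is part of a basis of $\pi$. Two curves are \emph{adjacent} if a homeomorphism of $(\Sigma,\ast)$ carries them to the standard pair, orientations being ignored.

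Any two admissible curves are joined by a chain of adjacent ones. Indeed, consider the group $\Gamma$ if $g\geq1$ and the braid group if $g=0$. It acts transitively on admissible curves, and its usual generators carry the first standard curve to itself or to an adjacent curve. These generators are Dehn twists about curves meeting $p_1$ at most once \cite[\S4.4]{FM}, and Artin's half-twists, respectively.

\subsection{The twist action}\label{action}

Orient an admissible curve $\gamma$ and join it to $\ast$ by an arc meeting it only at an endpoint, so that $\gamma\in\pi$. Let $\cH_\gamma$ be the variety of pairs $\tilde\rho=(\rho,kT)\in\cH\times G/T$ such that $\lambda(\tilde\rho)=k^{-1}\rho(\gamma)k$ is a regular element of $T$. It is irreducible, and it is an \'etale $W$-covering of an open subset of $\cH$. We use this covering to identify tangent spaces.

The torus $T$ acts on $\cH_\gamma$ by Goldman's twists \cite{Go1}: the element $t$ inserts $(ktk^{-1})^{\pm1}$, transported along $\gamma$, into the holonomy of a loop at each crossing with $\gamma$, according to the sign of the crossing. The action preserves $\lambda$, and one of the two Dehn twists about $\gamma$ lifts to the map $\tilde\rho\mapsto\lambda(\tilde\rho)\cdot\tilde\rho$. For $\gamma=p_1$, the element $t$ multiplies $\rho(q_1)$ on the right by $(ktk^{-1})^{\pm1}$. For $\gamma=z_1z_2$, it conjugates $\rho(z_1)$ and $\rho(z_2)$ by $(ktk^{-1})^{\pm1}$. The other generators are unaffected.

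Let $X_\gamma:\gh\to T_\rho\cH$ be the derivative of this action. For $g\geq1$ it is injective. For $g=0$ the center acts trivially, and $X_{z_1z_2}$ is injective unless $\rho(z_1)$ and $\rho(z_2)$ have a common non-zero fixed vector in $\g'$. Let $\theta_\gamma:T_\rho\cH\to\gh$ be the $\gh$-component of $\lambda^{-1}d\lambda$. For $h\in\gh$, let $\theta_\gamma^*h$ be the covector $\langle h,\theta_\gamma(-)\rangle$. It is a linear combination of the differentials of the functions $F_\gamma$, where $F$ is a class function, and it vanishes on the $\ga$-orbit of $\rho$.

Using $\langle-,-\rangle$, we identify $\cS$ with the space of self-adjoint endomorphisms of $\gh$ commuting with $W$. These are scalar on the Cartan subalgebra $\gt_i$ of each simple ideal, and arbitrary self-adjoint on $\gh\cap\gz$. By \eqref{can} and (P2),
\begin{equation}\label{ham}
P_\sigma^\sharp(\theta_\gamma^*h)=2X_\gamma(\sigma h).
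\end{equation}

\begin{lemma}\label{twist}
Let $Q$ be a rational function or a rational bracket on $\cH$ invariant under the Dehn twist about $\gamma$. Then its lift to $\cH_\gamma$ is $T$-invariant. If $Q$ is a bracket, then there is a $T$-invariant rational function $D_\gamma$ on $\cH_\gamma$, with values in self-adjoint endomorphisms of $\gh$, such that $Q^\sharp(\theta_\gamma^*h)=2X_\gamma(D_\gamma h)$ for all $h\in\gh$.
\end{lemma}

\begin{proof}
The $j$-th power of the twist is $\tilde\rho\mapsto\lambda(\tilde\rho)^j\cdot\tilde\rho$. Its differential at $\tilde\rho$ is $t_*\circ(1+jX_\gamma\theta_\gamma)$, where $t=\lambda(\tilde\rho)^j$. Hence, if $Q$ is regular at $\rho$, the equality
\begin{equation}\label{closure}
(t^{-1})_*\,Q(t\cdot\tilde\rho)=(1+jX_\gamma\theta_\gamma)_*\,Q(\tilde\rho)
\end{equation}
holds for all pairs $(t,j)=(\lambda(\tilde\rho)^j,j)$ with $j\in\ZZ$. Both sides are rational in $(t,j)\in T\times\CC$. If $\lambda(\tilde\rho)$ generates a dense subgroup of $T$, then these pairs are dense in $T\times\CC$, by the Jordan decomposition. Such points $\tilde\rho$ are dense in $\cH_\gamma$, since $\gamma$ belongs to a basis of $\pi$. So \eqref{closure} holds identically.

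Taking $j=0$, we obtain the $T$-invariance. For a bracket, take $t=1$ and extract the term linear in $j$. This gives
$$\sum_iX_\gamma(h_i)\wedge Q^\sharp(\theta_\gamma^*h_i)=0$$
for an orthonormal basis $(h_i)$ of $\gh$. At a general point the vectors $X_\gamma(h_i)$ are independent, and Cartan's lemma provides the self-adjoint operator $D_\gamma$. It is $T$-invariant because $Q$, $X_\gamma$ and $\theta_\gamma$ are.
\end{proof}

\subsection{Adjacent curves}

Let $(\gamma,\delta)$ be the standard pair and set $J=\theta_\delta X_\gamma:\gh\to\gh$. This operator preserves each $\gt_i$ and equals $\pm1$ on $\gh\cap\gz$. So it commutes with $\cS$, as does its adjoint $J^\dagger$. The product $J^\dagger J$ does not depend on the lift of $\rho$ to $\cH_\delta$, and is a rational function on $\cH_\gamma$.

\begin{lemma}\label{commutant}
At a general point $\tilde\rho\in\cH_\gamma$, the operator $J$ is invertible. There are finitely many $t_j\in T$ such that, for general $\tilde\rho$, any self-adjoint endomorphism of $\gh$ commuting with the values of $J^\dagger J$ at all the points $t_j\cdot\tilde\rho$ belongs to $\cS$.
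\end{lemma}

\begin{proof}
Both conditions are open, the second one because the commutant always contains $\cS$. So it is enough to satisfy each of them at one point. For a regular semisimple $b\in G$, let $\Omega(b)$ be the endomorphism of $\gh$ obtained by projecting orthogonally to the centralizer of $b$ in $\g$ and back to $\gh$. We take $k=1$.

If $g\geq1$, set $b=\rho(q_1)$ and $A=1$. If $g=0$, let $\rho(z_2)$ be a lift $n$ of $w$, and set $b=\rho(z_2z_3)$ and $A=1-w$. In the latter case the twists carry $b$ to $tnt^{-1}\rho(z_3)=t\,w(t)^{-1}b$, and $t\mapsto t\,w(t)^{-1}$ maps $T'$ onto itself by (K). In both cases $b$ can be chosen freely, $A$ is invertible and preserves each $\gt_i$, and the values of $J^\dagger J$ on the $T'$-orbit of $\tilde\rho$ are the operators $A^\dagger\Omega(bt)A$ with $t\in T'$.

Take $b=\exp(\tau\sum_\alpha e_\alpha)$ with $\tau$ small, and let $t\in T'$ be regular. Then $bt$ is the conjugate of an element of $T$ by $\exp(\tau\eta+O(\tau^2))$, where $\eta=\sum_\alpha e_\alpha/(1-t^\alpha)$. The component of $h\in\gh$ orthogonal to the centralizer of $bt$ is therefore $\tau[h,\eta]+O(\tau^2)$. Subtracting its square from $\langle h,h\rangle$, we find
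$$\Omega(bt)=1+2\tau^2\sum_{\alpha>0}\frac{h_\alpha\otimes h_\alpha}{(1-t^\alpha)(1-t^{-\alpha})}+O(\tau^3),$$
where $v\otimes v$ stands for the operator $h\mapsto\langle v,h\rangle v$. In particular $J$ is invertible at such points.

The functions $1$ and $(1-t^\alpha)^{-1}(1-t^{-\alpha})^{-1}$, $\alpha>0$, are linearly independent on $T'$, as one sees from their poles. Hence there are finitely many $t_j$ such that, for each $\alpha>0$, some constant linear combination of the operators $\tau^{-2}A^\dagger\Omega(bt_j)A$ tends to $v_\alpha\otimes v_\alpha$ as $\tau\to0$, where $v_\alpha=A^\dagger h_\alpha$. Let $D$ be a self-adjoint operator commuting with these limits. Then each $v_\alpha$ is an eigenvector of $D$. If $\alpha,\alpha'$ are adjacent simple roots, then $v_{\alpha+\alpha'}=v_\alpha+v_{\alpha'}$, so their eigenvalues agree. Thus $D$ is scalar on each $\gt_i$. Being self-adjoint, it preserves $\gh\cap\gz$, and so $D\in\cS$. The dimension of a commutant is upper semicontinuous, so the same conclusion holds for small $\tau\neq0$.
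\end{proof}

\begin{lemma}\label{sigma}
For any $\Gamma$-invariant rational bracket $Q$ on $\cH$, there is a rational map $\sigma:\cH\dashrightarrow\cS$ such that $(Q-P_\sigma)^\sharp\,\theta_\gamma^*=0$ for all admissible $\gamma$.
\end{lemma}

\begin{proof}
Consider first the standard pair and set $J'=\theta_\gamma X_\delta$. Computing the value of $Q$ on $(\theta_\gamma^*h,\theta_\delta^*h')$ by Lemma~\ref{twist} in two ways, we get
$$\langle JD_\gamma h,h'\rangle=-\langle J'D_\delta h',h\rangle .$$
For $Q=P_s$ we have $D_\gamma=D_\delta=1$, whence $J'=-J^\dagger$. So, in general, $JD_\gamma=D_\delta J$. Taking adjoints gives $D_\gamma J^\dagger=J^\dagger D_\delta$, and therefore $D_\gamma$ commutes with $J^\dagger J$. As $D_\gamma$ is constant on $T$-orbits, Lemma~\ref{commutant} shows that $D_\gamma\in\cS$. Then $D_\delta=JD_\gamma J^{-1}=D_\gamma$. Since $D_\gamma$ is $W$-equivariant and commutes with $W$, it descends to $\cH$.

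Homeomorphisms of $(\Sigma,\ast)$ normalize $\Gamma$, so the same holds for any pair of adjacent curves. Reversing the orientation of $\gamma$ does not change $D_\gamma$. Thus all the $D_\gamma$ are equal to a single function $\sigma$, and \eqref{ham} completes the proof.
\end{proof}

\section{Simple closed curves and Coxeter elements}\label{SC}

We identify $T_\rho\cH$ with the space of cocycles $u:\pi\to\g$, that is, maps such that $u(ab)=u(a)+\Ad_{\rho(a)}u(b)$. The coboundaries $a\mapsto v-\Ad_{\rho(a)}v$ are the vectors tangent to the $G$-orbit.

\begin{lemma}\label{span}
There is a finite set of admissible curves $\gamma$ such that, for general $\rho$, the intersection of the kernels of the maps $\theta_\gamma$ is the tangent space $\ga\rho$ to the $\ga$-orbit of $\rho$.
\end{lemma}

\begin{proof}
We already know that $\ga\rho\subset\Ker\theta_\gamma$. A cocycle is the sum of a $\g'$-valued cocycle and a homomorphism $\pi\to\gz$. If $g=0$, the latter lies in $\ga\rho$. If $g\geq1$, it is detected by the $\theta_\gamma$, because non-separating curves generate $H_1(\Sigma)$. So we consider only $\g'$-valued cocycles $u$. For these, $\theta_\gamma(u)=0$ means that $u(\gamma)\perp\gc(\rho(\gamma))$, or equivalently that $u(\gamma)=v-\Ad_{\rho(\gamma)}v$ for some $v$.

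By semicontinuity, it suffices to find one $\rho$ without non-zero fixed vectors in $\g'$, and a family of admissible curves with regular semisimple holonomies, such that these conditions force $u$ to be a coboundary.

Call $t\in T'$ \emph{generic} if the numbers $t^\alpha$ are pairwise distinct and different from~$1$. We use the following observation. Let $t$ be generic, let $n$ be a lift of $w$, and let $v,v'\in\g'$. Then
\begin{equation}\tag{$*$}
\Ad_t^jv+v'\perp\gc(n)\ \text{ for all } j\in\ZZ\quad\Longrightarrow\quad v\in\gt'.
\end{equation}
Indeed, by the Vandermonde argument each root component of $v$ is orthogonal to $\gc(n)$, and so vanishes by (K).

\smallskip
\emph{The case $g\geq1$.} Write $p=p_1$ and $q=q_1$. Let $\rho(q)$ be a lift of $w$, and let $\rho$ take general values in $T'$ on the other generators. By (K) there are no non-zero fixed vectors in $\g'$, and $\rho(p)=w^{-1}(t)\,t^{-1}$ for a generic $t$. Then $n\rho(p)^j=t^jnt^{-j}$ for every lift $n$ of $w$.

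Subtracting a coboundary, we arrange that $u(p)=0$. The curves $qp^j$ are admissible, and $u(qp^j)=u(q)$ is orthogonal to $\Ad_t^j\gc(\rho(q))$. By $(*)$, $u(q)\in\gt'$. Subtracting the coboundary of an element of $\gt'$, we arrange that also $u(q)=0$.

Let $a$ be another generator. For a suitable sign, $a^{\pm1}q$ is a simple non-separating curve, and so are its images $a^{\pm1}qp^j$ under the twists about $p$. Since $\rho(a^{\pm1}q)$ is a lift of $w$, the same argument gives $u(a)\in\gt'$. For a suitable sign, $a^{\pm1}p$ is also a simple non-separating curve. Its holonomy is a regular element of $T'$, so $u(a)\perp\gt'$. Hence $u=0$.

\smallskip
\emph{The case $g=0$, $m=3$.} Let $\rho(z_1),\rho(z_2)$ be general elements of $T'$ and let $\rho(z_3)$ be a lift of $w$. Again there are no non-zero fixed vectors. Set $\gamma=z_1z_2$ and arrange that $u(\gamma)=0$. The curves $\delta_j=\gamma^jz_2\gamma^{-j}z_3$ are the images of $\delta=z_2z_3$ under the twists about $\gamma$. All of them have holonomy $\rho(\delta)$, which is a lift of $w$, and
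$$u(\delta_j)=\Ad^j_{\rho(\gamma)}u(z_2)+\Ad_{\rho(z_2)}u(z_3).$$
By $(*)$, $u(z_2)\in\gt'$. Therefore $u(z_1)=-u(z_2)\in\gt'$.

A twist about $\delta$ carries our basis to $(z_1,z_2',z_3')=(z_1,\delta z_2\delta^{-1},\delta z_3\delta^{-1})$. Here $\rho(z_2')=w(\rho(z_2))\in T'$, the element $\rho(z_1z_2')$ is generic, and $\rho(z_3')$ is a lift of $w$. So the previous paragraph applies to this basis too. It gives a cocycle $u'$, differing from $u$ by the coboundary of some $v\in\g'$, such that $u'(z_1)=-u'(z_2')\in\gt'$. Then $v-\Ad_{\rho(z_1)}v\in\gt'$, so $v\in\gt'$, and $u'=u$ on $z_1$ and $z_2'$. Hence
$$u(z_2)=u(z_2')=w\,u(z_2)+\big(1-\Ad_{\rho(z_2')}\big)u(\delta).$$
The $\gt'$-component of this equality gives $u(z_2)=0$, and the root components give $u(\delta)\in\gt'$. Thus $u(z_1)=u(z_2)=0$ and $u(z_3)\in\gt'=(1-w)\gt'$, so that $u$ is a coboundary.

\smallskip
\emph{The case $g=0$, $m>3$.} Here we take $\rho$ general. By the previous case, the restriction of $u$ to the subgroup generated by $z_i,z_{i+1},z_{i+2}$ is the coboundary of some $v_i\in\g'$. The vector $v_i-v_{i+1}$ is fixed by $\rho(z_{i+1})$ and $\rho(z_{i+2})$, so it vanishes by Lemma~\ref{codim}.
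\end{proof}

\section{Invariant brackets}\label{IB}

\subsection{Invariant functions}

\begin{lemma}\label{functions}
The map $\Pi$ induces an isomorphism $\CC[\cB]\simeq\CC[\cH]^\Gamma$.
\end{lemma}

\begin{proof}
Let $F\in\CC[\cH]^\Gamma$ and let $\rho$ be general. By Lemma~\ref{twist}, $dF$ vanishes on the vectors $X_\gamma(h)$ for the curves $\gamma$ of Lemma~\ref{span}. We claim that these vectors span $\Ker d\Pi$.

Let $\g_\rho$ be the local system defined by $\rho$, so that $T_\rho\cH=H^1(\Sigma,\ast;\g_\rho)$. The vector $X_\gamma(h)$ is the image of the class in $H^1(\Sigma,\partial\Sigma;\g_\rho)$ Poincar\'e dual to the cycle $\gamma\otimes\Ad_kh$. The value of a cocycle $u$ on this cycle is $\langle h,\theta_\gamma(u)\rangle$. So Lemma~\ref{span} says that these cycles span $H_1(\Sigma;\g_\rho)$ if $g\geq1$, and $H_1(\Sigma;\g'_\rho)$ if $g=0$. In the latter case the map $H^1(\Sigma,\partial\Sigma;\gz)\to H^1(\Sigma,\ast;\gz)$ is zero. In both cases, the vectors $X_\gamma(h)$ span the image of the first arrow in the exact sequence
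$$H^1(\Sigma,\partial\Sigma;\g_\rho)\longrightarrow H^1(\Sigma,\ast;\g_\rho)\longrightarrow H^1(\partial\Sigma,\ast;\g_\rho).$$
The kernel of the second arrow is $\Ker d\Pi$, and the claim follows.

It remains to show that $\Pi$ is dominant, and that a regular function $F$ whose differential generically vanishes on $\Ker d\Pi$ comes from $\CC[\cB]$. This statement for $G'$ implies it for $G'\times Z$ with $Z$ a torus, because $\Pi$ is then multiplied by the projection $Z^{2g+m}\to Z^m$. It then follows for $G=(G'\times Z)/K$ by taking invariants of the finite group $\Hom(\pi,K)$. So we assume that $G=G'$.

Fix a lift $n$ of $w$. Given $t\in T$ and $c,c'\in G\git G$, fact (S2) provides a unique $y_2\in U_wn$ with $\chi(y_2)=c$. Since $tU_wy_2=U_wtn$, it also provides a unique $y_1\in tU_w$ with $\chi(y_1y_2)=c'$. These elements depend regularly on $(t,c,c')$, the product $y_1y_2$ is regular, and $\chi(y_1)=\chi(t)$. If $e\in G$ is regular and $c'=\chi(e)$, we can conjugate the pair so that $y_1y_2=e$. For semisimple $e$, the possible conjugating elements form a coset of a torus.

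Given $(a,c_1,\dots,c_m)\in\cB$, we now construct representations lying over it.

If $g\geq1$, take $\rho(p_i)=\rho(q_i)=1$ for $i\geq2$, and $\rho(z_j)\in U_wn$ with $\chi\rho(z_j)=c_j$. Apply the above to $e=a\rho(z_1\cdots z_m)^{-1}$, any regular $t$, and $c=\chi(t^{-1})$. Set $\rho(p_1)=y_1$, and let $\rho(q_1)$ conjugate $y_1^{-1}$ to $y_2$. The choices for $\rho(q_1)$ again form a coset of a torus.

If $g=0$, take $\rho(z_j)\in U_wn$ with $\chi\rho(z_j)=c_j$ for $j\geq3$. Apply the above to $e=a\rho(z_3\cdots z_m)^{-1}$, any $t$ with $\chi(t)=c_1$, and $c=c_2$. Set $\rho(z_1)=y_1$ and $\rho(z_2)=y_2$.

In both cases the construction works whenever $e$ is regular. So the complement of $\Pi(\cH)$ has codimension at least $3$. In particular $\Pi$ is dominant, and $F$ is algebraic over $\CC(\cB)$. The restriction of $F$ to the irreducible family of representations just constructed over an open subset of $\cB$ is a root of the minimal polynomial of $F$.

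For $g\geq1$, the family has irreducible general fibers over $\cB$, so this root lies in $\CC(\cB)$. For $g=0$, the family has irreducible general fibers over the $W$-covering $\cB_1$ of $\cB$ defined by $\chi(t)=c_1$, so the root lies in $\CC(\cB_1)$. Exchanging $z_1$ and $z_2$ by a braid, we also find a root in $\CC(\cB_2)$, where $\cB_2$ is defined by $\chi(t)=c_2$. These two Galois extensions of $\CC(\cB)$ are linearly disjoint, and the minimal polynomial splits in both. So in all cases $F\in\CC(\cB)$. A divisor of poles of $F$ in $\cB$ would meet $\Pi(\cH)$ in a dense subset, which is impossible since $F$ is regular on $\cH$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(i)}\label{proofi}

The brackets $P_\sigma+r_\cH$ in the statement are clearly $\Gamma$-invariant. Conversely, let $Q$ be a $\Gamma$-invariant bracket, and let $\sigma$ be given by Lemma~\ref{sigma}. By Lemma~\ref{span}, at a general point $(Q-P_\sigma)^\sharp$ vanishes on the annihilator of $\ga\rho$. This means that $Q-P_\sigma\in\Lambda^2(\ga\rho)$. Hence $Q=P_\sigma+r_\cH$ for a rational map $r:\cH\dashrightarrow\Lambda^2\ga$.

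We claim that the linear map
\begin{equation}\label{inj}
\cS\oplus\Lambda^2\ga\longrightarrow\Lambda^2T_\rho\cH,\qquad(\sigma,r)\longmapsto(P_\sigma+r_\cH)(\rho),
\end{equation}
is injective for $\rho$ outside a subset of codimension at least $2$. The standard pair is part of a basis of $\pi$. So, by Lemma~\ref{codim}, outside such a subset the map $\ga\to T_\rho\cH$ is injective, and one of the two standard curves, say $\gamma$, has regular semisimple holonomy and injective $X_\gamma$. If $(\sigma,r)$ lies in the kernel of \eqref{inj}, then contraction with $\theta_\gamma^*h$ gives $X_\gamma(\sigma h)=0$ for all $h$. Hence $\sigma=0$, and then $r=0$.

It follows that $\sigma$ and $r$ are determined by $Q$, and are therefore $\Gamma$-invariant. They are regular outside codimension $2$, hence everywhere. By Lemma~\ref{functions} they come from $\cB$. \qed

\section{The Jacobi identity}\label{JI}

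\subsection{Proof of Theorem~\ref{main}(ii)}\label{riccati}

Let $Q=P_\sigma+r_\cH$ be as in (ii). Since $Q$ is $G$-invariant, $r$ is $G$-equivariant. Evaluate $Q-P_s$ on $(\theta_\gamma^*h,\theta_\delta^*h')$ for the standard pair. The result is zero, since these covectors are combinations of differentials of $G$-invariant functions. By \eqref{ham} and the invertibility of $J$, we obtain $P_\sigma=P_s$. So $Q=P_s+r_\cH$.

Use $s$ to view elements $\xi$ of $\g'$ as covectors on $\ga$, vanishing on $\Hom(\pi,\gz)$. By (P2) and (P3), if $\xi_f=\xi$ at a point, then at this point $Q(f,F)=V_\xi F$ for all $F\in\CC[\cB]$, where
$$V_\xi=-\xi^L-\xi^R+(r\xi)_\cB .$$
Here $\xi^L$ and $\xi^R$ act on the first coordinate of $\cB$. The map $\ga\to T_\rho\cH$ is generically injective and $\Pi$ is dominant. So Lemma~\ref{jac} yields the following identity on $\cB$, for $\xi_1,\xi_2,\xi_3\in\g'$:
\begin{equation}\label{dybe}
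(\phi-\phi_s)(\xi_1,\xi_2,\xi_3)=\sum_{\cyc}\Big((V_{\xi_1}r)(\xi_2,\xi_3)+\big\langle\xi_1,[r\xi_2,r\xi_3]\big\rangle\Big).
\end{equation}

We restrict it to the smooth irreducible subvariety $\cB_T\subset\cB$ on which the first coordinate $t$ lies in $T$. There $r$ is $T$-invariant. So $re_\alpha=\psi_\alpha e_\alpha$ for regular functions $\psi_\alpha=-\psi_{-\alpha}$ on $\cB_T$, and $r$ maps $\gt'$ to the centralizer of $\gt'$ in $\ga$. Fix a root $\alpha$ and $h\in\gt'$ with $\alpha(h)=1$. Write $\psi=\psi_\alpha$, and take $(\xi_1,\xi_2,\xi_3)=(h,e_\alpha,e_{-\alpha})$. The left-hand side of \eqref{dybe} is $\epsilon^2-1$, where $\epsilon^2=\phi(h,e_\alpha,e_{-\alpha})$ is a constant. We compute the right-hand side.

The vector field $V=-V_h$ is regular and tangent to $\cB_T$. If $y$ is a local branch of $\log t^\alpha$, then $Vy=2$, because $(rh)_\cB$ annihilates $t^\alpha$. The first derivative term in \eqref{dybe} is $-V\psi$.

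At points of $\cB_T$ we have $e_\alpha^L=t^\alpha e_\alpha^R$ and $(e_\alpha)_\cB=e_\alpha^L-e_\alpha^R$. Hence
$$V_{e_{\pm\alpha}}=\pm(\psi-\kappa)\,(e_{\pm\alpha})_\cB,\qquad\text{where}\quad\kappa=\frac{t^\alpha+1}{t^\alpha-1}=\coth(y/2).$$
By equivariance, $(v_\cB r)(\xi,\xi')=r([v,\xi],\xi')+r(\xi,[v,\xi'])$ for $v\in\g'$. So the other two derivative terms add up to
$$(\psi-\kappa)\big(r(h_\alpha,h)+\psi\big)-(\psi-\kappa)\big(r(h_\alpha,h)-\psi\big)=2\psi(\psi-\kappa).$$
The three commutator terms are $-\psi^2$, $-\psi\,\alpha(rh)$ and $\psi\,\alpha(rh)$. Altogether,
\begin{equation}\label{ric}
\epsilon^2-1=-V\psi+\psi^2-2\kappa\psi .
\end{equation}
Since $V\kappa=1-\kappa^2$, the function $\varphi=\kappa-\psi$ satisfies $V\varphi+\varphi^2=\epsilon^2$.

We work near a point of $\cB_T$ where $t^\alpha=1$, with the branch $y$ vanishing at this point. The function $\varphi_0=\epsilon\coth(\epsilon y/2)$, understood as $2/y$ if $\epsilon=0$, satisfies the same equation as $\varphi$. Both functions differ from $2/y$ by holomorphic functions, and
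$$V(\varphi-\varphi_0)+(\varphi+\varphi_0)(\varphi-\varphi_0)=0.$$
If $\varphi-\varphi_0=y^jf$ with $j\geq0$ and $f$ holomorphic and not divisible by $y$, then this equation gives $(2j+4)f\equiv0$ modulo $y$, a contradiction. So $\varphi=\varphi_0$, that is,
$$\psi=\coth(y/2)-\epsilon\coth(\epsilon y/2).$$
Along the curve in $\cB_T$ obtained from our point by multiplying $t$ by $\exp(yh)$, $y\in\CC$, the function $\psi$ is entire in $y$. So the two terms have the same poles. This forces $\epsilon=\pm1$ and $\psi=0$.

The space $(\Lambda^3\g)^G$ is spanned by $\Lambda^3\gz$ and the Cartan trivectors of the simple ideals. As $\epsilon^2=1$ for all roots, $\phi-\phi_s\in\Lambda^3\gz$, and $\phi_\cH=(\phi_s)_\cH$. This trivector field is non-zero by Lemma~\ref{codim}. \qed

\subsection{Proof of Theorem~\ref{main}(iii), (iv)}\label{closedforms}

Now $\ga=\g'$. We have shown that all the $\psi_\alpha$ vanish. Thus $r\in\Lambda^2\gc(a)$ at all points of $\cB$ whose first coordinate $a$ is regular semisimple. At these points the vectors $\grad\chi_i(a)$ form a basis of $\gc(a)$, and by (S1) they remain independent outside codimension $3$. Hence $r$ is a combination of their exterior products with regular $G$-invariant coefficients. In other words, $Q$ has the form \eqref{exotic}.

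Conversely, any bracket \eqref{exotic} is invariant under $G$ and $\Gamma$ and extends the Goldman bracket. The trivector field $\Jac_{P_s}$ vanishes when one of its arguments is $G$-invariant, so the $Y_i$ preserve $P_s$. They annihilate $G$-invariant functions, so $P_s(x_i,x_j)=0$ and the $Y_i$ commute. We apply Lemma~\ref{jac} to the abelian Lie algebra that they span. For $F\in\cR[x_1,\dots,x_l]$ we have $Q(f,F)=-\sum_k(\partial_kF)\,Y_kf$, and therefore
$$\Jac_Q-\Jac_{P_s}=-\sum_k\sum_{i<j}(\partial_kf_{ij})\,Y_k\wedge Y_i\wedge Y_j .$$
The $Y_i$ are independent at a general point, so this vanishes if and only if $d\beta=0$. Together with (ii), this proves (iii).

If $d\beta=0$, then $\beta=d(\sum_ia_i\,dx_i)$ with $a_i\in\cR[x_1,\dots,x_l]$. The vector field $Y=\sum_ia_iY_i$ is invariant under $G$ and $\Gamma$. It is complete: its flow conjugates $\rho$ by the one-parameter subgroup generated by $-2\sum_ia_i(\rho)\grad\chi_i(\rho(\mu))$, which commutes with $\rho(\mu)$. The Lie derivative of $P_s$ along $Y$ is
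$$L_YP_s=\sum_iP_s^\sharp(da_i)\wedge Y_i=\sum_{i<j}f_{ij}\,Y_i\wedge Y_j,$$
and $L_Y^2P_s=0$. So the pull-back of $P_s$ under the time-one flow is \eqref{exotic}. \qed

\subsection{Planar surfaces and groups with center}\label{planar}

Let $g=0$ and $\gz\neq0$. Passing to a finite covering as in Remark~\ref{rems}.1, we may assume that $G=G'\times Z$ and that the $\chi_i$ factor through $G'$. The brackets in Theorem~\ref{main}(ii) are then exactly
$$P_s+\sum_{i<j}f_{ij}\,Y_i\wedge Y_j+\sum_iY_i\wedge\eta_i,$$
where $f_{ij}=-f_{ji}\in\cR[x_1,\dots,x_l]$ and $\eta_i\in\cR[x_1,\dots,x_l]\otimes\Hom(\pi,\gz)$ satisfy
$$[\nabla_i,\nabla_j]=0,\qquad\nabla_if_{jk}+\nabla_jf_{ki}+\nabla_kf_{ij}=0,\qquad\text{with}\quad\nabla_i=\partial_i-\eta_i.$$
Indeed, Section~\ref{riccati} covers this case, so the $\psi_\alpha$ vanish. The component of $r$ in $\Lambda^2\Hom(\pi,\gz)$ vanishes because $Q$ extends the Goldman bracket. The first paragraph of Section~\ref{closedforms} then gives the stated form. Now apply Lemma~\ref{jac} to the abelian Lie algebra spanned by the $Y_i$ and $\Hom(\pi,\gz)$. Since $Q(f,F)=-\sum_k(\nabla_kF)Y_kf$ for $F\in\cR[x_1,\dots,x_l]$, the components of $\Jac_Q-\Jac_{P_s}$ with two and with three factors $Y$ give the two equations.

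\subsection{Proof of Theorem~\ref{simple}}

Let $Q$ be a $\Gamma$-invariant quasi-Poisson bracket. By Theorem~\ref{main}(i), $Q=cP_s+r_\cH$ with $c\in\cR[x_1,\dots,x_l]$ and $r$ equivariant. Apply Lemma~\ref{jac} to $P=cP_s$, with $G$-invariant functions $f_2,f_3$. We obtain
$$0=\Jac_Q(f_1,f_2,f_3)=c\,P_s(f_1,c)\,P_s(f_2,f_3).$$
Since $J\neq0$, the last factor is not always zero. Hence $P_s(c,-)=\sum_i(\partial_ic)Y_i=0$, and $c\in\cR$.

Suppose that $c\neq0$. Then $\Jac_{Q/c}=c^{-2}\phi_\cH$. As $\gz=0$, the argument of Section~\ref{riccati} takes place within a single fiber of $\cB\to(G\git G)^m$. So it applies to $Q/c$ on each fiber where $c$ does not vanish, and gives $\phi=c^2\phi_s$. Thus $c$ is constant, and Theorem~\ref{main}(iii) applies to $Q/c$.

Suppose that $c=0$. The terms coming from $P_s$ disappear from the computation, and \eqref{ric} becomes $\psi_\alpha^2=\epsilon^2$. So $\psi_\alpha$ is constant. By equivariance it changes sign under the reflection in $\alpha$. Hence $\psi_\alpha=0$ and $\phi=0$. As in Section~\ref{closedforms}, $Q=\sum_{i<j}f_{ij}Y_i\wedge Y_j$, and Lemma~\ref{jac} shows that every such bracket is Poisson. \qed

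\subsection{Remarks}\label{rems}

1. Any connected reductive group is a quotient $\tilde G/K$, where $\tilde G$ is the product of a simply connected semisimple group and a torus, and $K$ is finite and central. Since $\pi$ is free, $\Hom(\pi,\tilde G)\to\Hom(\pi,\tilde G/K)$ is an \'etale covering with group $\Hom(\pi,K)$. So the brackets for $\tilde G/K$ are the $\Hom(\pi,K)$-invariant brackets in our lists for $\tilde G$. For $\GL_N$, parts (i)--(iii) of Theorem~\ref{main} hold over any field of characteristic zero. Indeed, a bracket is defined over a finitely generated subfield, which embeds in $\CC$, and $\sigma,r$ are the unique solution of linear equations over this subfield.

2. The brackets \eqref{exotic} all satisfy (P3), because the $Y_i$ annihilate the functions $F_\mu$. Those with constant $f_{ij}$ are invariant under all homeomorphisms of $(\Sigma,\ast)$. So neither condition restores uniqueness when $l\geq2$.

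3. The hypothesis on $\Sigma$ is needed. For an annulus, $\Gamma$ acts trivially on $\cH$ and all brackets are invariant. For a pair of pants and $G=\SL_2$, the algebra $\CC[\cH]^G$ is generated by the boundary traces. So the Goldman bracket vanishes, and $Q=0$ violates (ii).

\section{Embeddings and surfaces without boundary}\label{ES}

\subsection{Functorial brackets}

Suppose that a bracket $Q_\Sigma$ is given for every surface $\Sigma$ with base point in $\partial\Sigma$, including the three surfaces excluded above. We call this family \emph{functorial} if the restriction of representations preserves the brackets for every orientation-preserving embedding $(\Sigma,\ast)\to(\Sigma',\ast')$ which maps a neighborhood of $\ast$ onto a neighborhood of $\ast'$.

\begin{theor}\label{functorial}
The functorial families are exactly $P_\sigma+r_\cH$, where $\sigma\in(S^2\g)^G$ and $r\in\Lambda^2\g'$ are constants independent of $\Sigma$. Such a family is $G$-invariant if and only if $r=0$. It is Poisson if and only if
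$$\phi_\sigma(\xi_1,\xi_2,\xi_3)+\sum_{\cyc}\xi_1([r\xi_2,r\xi_3])=0\qquad\text{for all }\xi_1,\xi_2,\xi_3\in\g^*.$$
\end{theor}

Thus the canonical brackets form the only functorial $G$-invariant family extending the Goldman bracket. The displayed condition is the classical Yang--Baxter equation, and the corresponding Poisson brackets are those of \cite{FR}.

\begin{proof}
The stated families are functorial by \eqref{can}. Conversely, let $(Q_\Sigma)$ be functorial, and let $\Sigma_g$ be the surface of genus $g\geq1$ with one boundary component $\mu_g$. By Theorem~\ref{main}(i), $Q_{\Sigma_g}$ is given by regular functions $(\sigma_g,r_g)$ of $\rho(\mu_g)\in G'$. Embed $\Sigma_1$ in $\Sigma_g$ as the first handle. By functoriality and the generic injectivity of \eqref{inj} for $\Sigma_1$,
$$(\sigma_g,r_g)\big(\rho(\mu_g)\big)=(\sigma_1,r_1)\big(\rho(\mu_1)\big).$$
For $g\geq2$ the map $\rho\mapsto(\rho(\mu_1),\rho(\mu_g))\in G'\times G'$ is dominant. So all the functions $(\sigma_g,r_g)$ are equal to one constant $(\sigma,r)$.

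By attaching $1$-handles away from $\ast$, we can embed any $\Sigma$ in some $\Sigma_g$ so that $\pi$ becomes a free factor. The restriction of representations is then surjective, and so $Q_\Sigma=P_\sigma+r_\cH$. The last two claims follow from the equality $(\Lambda^2\g')^G=0$ and from Lemmas~\ref{jac} and~\ref{codim}.
\end{proof}

\subsection{Closed surfaces}

For a closed surface and class functions $F,F'$, the Goldman bracket of $F_a$ and $F'_b$, in our normalization, is still given by the first term of \eqref{can} with $\sigma=s$. The following theorem assumes no invariance and no Jacobi identity.

\begin{theor}\label{closed}
Let $\Sigma$ be a closed surface of genus $g\geq1$. Neither the scheme $\Hom(\pi,G)$ nor its reduction carries a bracket extending the Goldman bracket.
\end{theor}

\begin{proof}
Let $I\subset\CC[G^{2g}]$ be the ideal of the scheme or of its reduction, and let $\mathfrak m$ be the maximal ideal of the trivial representation. The zero set of $I$ contains the $2g$ coordinate subgroups, so $I\subset\mathfrak m^2$. Suppose that $Q$ is a bracket as in the statement. Lifting its coefficients in a left-invariant frame, we obtain a bivector field $\tilde Q$ on $G^{2g}$ such that $\tilde Q(f,I)\subset I$ for all functions $f$.

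Let $(a_i,b_i)\in\g^{2g}$ be the exponential coordinates at the trivial representation, and let $(v_i,v_i')\in\g^{2g}$ be the value of the vector field $\tilde Q(f,-)$ at this point. For $F\in\CC[G]$, the function $F(\prod_i[\rho(p_i),\rho(q_i)])-F(1)$ lies in $I$, and its quadratic part is $d_1F(\sum_i[a_i,b_i])$. Its derivative along $\tilde Q(f,-)$ lies in $\mathfrak m^2$. Hence $\sum_i([v_i,b_i]+[a_i,v_i'])=0$ for all $a_i,b_i$, so that $v_i,v_i'\in\gz$. Thus the value of $\tilde Q$ at the trivial representation lies in $\Lambda^2(\gz^{2g})$.

Now take $F=\tr\circ\Ad$. Its differential vanishes at $1$, and vanishes everywhere in the central directions. It follows that $\tilde Q(F_{p_1},F_{q_1})\in\mathfrak m^3$. On the other hand, consider the representations with $\rho(p_1)=e^{\tau h}$ and $\rho(q_1)=e^{\tau h'}$, where $h,h'\in\gt'$, which are trivial on the other generators. On them, the Goldman bracket of $F_{p_1}$ and $F_{q_1}$ equals
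$$\pm2\tau^2\,s\big(B(h,-),B(h',-)\big)+O(\tau^3),$$
where $B$ is the Killing form. The coefficient of $\tau^2$ is non-zero for suitable $h,h'$. This is a contradiction.
\end{proof}

For $G=\GL_N$ the function used in this proof is $F_a=\tr(a)\tr(a^{-1})$. So, for $N\geq2$, the Poisson bracket that \cite{MT1} defines on the algebra of traces of a closed surface of positive genus does not extend to the whole coordinate algebra.

\end{document}
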